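# The theorems of Lévy and Dudley for weighted power variations of Gaussian integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norvaiša proved almost sure convergence of the weighted $r$-th power variation of an integral with respect to a Gaussian process. His theorem restricts $r$ and needs a mesh condition that deteriorates as $r$ grows. Under the same hypotheses on the process and the integrand, we prove convergence for every $r>0$. Nested partitions need no mesh rate. Arbitrary partitions need only a rate independent of $r$, whose exponent is best possible in this class. For fractional, sub-fractional and bifractional Brownian motion, the exact mesh condition is $o(1/\log n)$, for every index and every power.

## 1. Introduction

### 1.1 Setting

We rescale time to $[0,1]$. For $I=[s,t]$ write $x(I)=x(t)-x(s)$. A partition $\kappa$ is identified with its set of intervals, and $|\kappa|$ is its mesh. All partitions are deterministic.

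Let $X$ be a centered Gaussian process. Only its increments matter, so we take $X(0)=0$. Put
$$\operatorname{Var}_p(I,J)=\sup\Big(\sum_{I',J'}|E\,X(I')X(J')|^p\Big)^{1/p},$$
where the supremum is over partitions $\{I'\}$ of $I$ and $\{J'\}$ of $J$. We assume throughout the hypotheses of Norvaiša's main theorem [12, Theorem 21].

**(H1)** The function $\rho:[0,1]\to[0,\infty)$ satisfies $\rho(0+)=\rho(0)=0$, is bounded above and away from zero on each $[\varepsilon,1]$, and
$$\gamma:=\limsup_{u\downarrow0}\frac{\log\rho(u)}{\log u}\in(0,1).$$
Moreover $\|X(I)\|_{L^2}\le C\rho(|I|)$. For each $\varepsilon>0$, $\|X(I)\|_{L^2}/\rho(|I|)\to1$ as $|I|\to0$, uniformly over $I\subset[\varepsilon,1]$.

**(H2)** With $a=\min(1,2\gamma)$ and $p=1/a$, every partition $\kappa$ and every $I\in\kappa$ satisfy
$$\operatorname{Var}_p(I,I)\le C\rho(|I|)^2,\qquad \sum_{J\in\kappa}\operatorname{Var}_p(I,J)\le C|I|^a .$$

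**(H3)** If $\gamma\ge1/2$, the function $f:[0,1]\to\mathbb R$ is regulated. If $\gamma<1/2$, it has bounded $q$-variation for some $1<q<1/(1-2\gamma)$.

We speak of the *power case* when $\rho(u)=cu^\gamma$. Let $Y(t)=\int_0^t f\,dX$ be the quadratic mean Riemann–Stieltjes integral. For $r>0$ and $m_r=E|N(0,1)|^r$, put
$$V_\kappa(y;t)=\sum_{I\in\kappa,\ I\subset[0,t]}|I|\,\Big|\frac{y(I)}{\rho(|I|)}\Big|^r,\qquad v(t)=m_r\int_0^t|f|^r .$$
We abbreviate $V_\kappa(y)=V_\kappa(y;1)$ and $v=v(1)$.

### 1.2 Known results

For Brownian motion and $r=2$, Lévy [10] proved almost sure convergence along nested partitions with vanishing mesh. Dudley [6] proved it for arbitrary partitions with $|\kappa_n|\log n\to0$, and Fernández de la Vega [7] showed that this condition is sharp. Klein and Giné [8] extended Dudley's theorem to other Gaussian processes.

Marcus and Rosen [11] and Shao [13] treated other powers for processes with stationary increments. For fractional Brownian motion (fBm) with $H\le1/2$ and $r=1/H$, the condition in [11] is $|\kappa_n|^{2/r}\log n\to0$.

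Under (H1)–(H3), Norvaiša [12] proved $V_{\kappa_n}(Y)\to v$ almost surely when
$$1<r<\frac{2}{(2\gamma-1)_+},\qquad |\kappa_n|^{\vartheta}\log n\to0,\qquad \vartheta=\min\Big(1,\frac2r\Big)-(2\gamma-1)_+ . \tag{1}$$
This is the condition in the power case. For general $\rho$, his proof needs it with some exponent smaller than $\vartheta$.

For the quadratic variation of fBm, Viitasaari [14, §4.2] obtained the same exponent $\min(1,2-2H)$ and asked whether it is optimal. Cont [3] proved that the $1/H$-variation of fBm converges simultaneously along all shifted uniform grids and certain perturbations of them. Das and Schied [5] proved the theorems of Lévy and Dudley for random signed Takagi–Landsberg bridges of index $1/2$. They also showed that Lévy's theorem fails for those non-Gaussian processes at every other index.

### 1.3 New results

Put
$$\beta_0=\min(1,2-2\gamma)=1+a-2\gamma .$$
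Let $\mathcal D_k$ be the dyadic partition of mesh $2^{-k}$. Let $Q^-,Q^+$ be the halves of $Q\in\mathcal D_k$, and put $d_Qx=x(Q^-)-x(Q^+)$. Consider the condition
$$E\Big(\sum_{Q\in\mathcal D_k}b_Q\,d_QX\Big)^2\le C\,2^{-k(2\gamma-1+\beta)}\sum_Q b_Q^2\quad\text{for all $k\ge0$ and all real }(b_Q). \tag{$S_\beta$}$$
Call $\beta\in(0,1]$ *admissible* in each of the following cases:

- **(a)** $\beta<\beta_0$;
- **(b)** we are in the power case and $\beta=\beta_0$;
- **(c)** we are in the power case, $\beta>\beta_0$, and $(S_\beta)$ holds.

A *chain* is a nonempty family of partitions totally ordered by refinement. It is necessarily countable. Its mesh is the supremum of the meshes of its members.

**Theorem 1.** *Assume (H1)–(H3) and let $r>0$. Then*
$$\sup_{0\le t\le1}|V_{\kappa_n}(Y;t)-v(t)|\to0\quad\text{almost surely} \tag{2}$$
*in each of the following cases:*

1. *the partitions are nested and $|\kappa_n|\to0$;*
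2. *$|\kappa_n|^\beta\log n\to0$ for an admissible $\beta$.*

*More generally, let $\mathcal C_n$ be chains of mesh at most $\delta_n$, where $\delta_n^\beta\log n\to0$ for an admissible $\beta$. Then*
$$\sup_{\kappa\in\mathcal C_n}\ \sup_{0\le t\le1}|V_\kappa(Y;t)-v(t)|\to0\quad\text{almost surely}. \tag{3}$$

Call a positive nonincreasing sequence $(\delta_n)$ *bad* if there are partitions with $|\kappa_n|\le\delta_n$ and $|\kappa_n|\to0$ such that $\limsup_n V_{\kappa_n}(Y)>v$ almost surely.

**Theorem 2.** *Let $r>0$.*

1. *In the power case, if $\int_0^1|f|>0$, every positive nonincreasing sequence with $\delta_n\log n\not\to0$ is bad.*
2. *Let $1/2<\gamma<1$ and $2-2\gamma<\beta<1$. There is a process $X$ with stationary increments that satisfies (H1), (H2) and $(S_\beta)$ with $\rho(u)=u^\gamma$ and has the following property. For $f\equiv1$, every positive nonincreasing sequence with $\delta_n^\beta\log n\not\to0$ is bad.*

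Thus, under (H1)–(H3) alone, no exponent larger than $\beta_0$ works, whatever $\gamma$ and $r$ are. For $\gamma>1/2$ we do not decide whether $o$ can be replaced by $O$ at the exponent $\beta_0$ for the whole class. For the standard processes the answer is complete.

**Corollary 3.** *Let $X$ be a fractional or sub-fractional Brownian motion with $H\in(0,1)$, or a bifractional Brownian motion with $H\in(0,1)$ and $K\in(0,1]$. Let $f$ satisfy (H3) with $\int_0^1|f|>0$, let $r>0$, and let $\delta_n\downarrow0$. Then (2) holds for every sequence of partitions with $|\kappa_n|\le\delta_n$ if and only if*
$$\delta_n\log n\to0 .$$

This answers Viitasaari's question: the known condition is not optimal when $H>1/2$. For example, when $H=3/4$, condition (1) requires mesh $o((\log n)^{-2})$ for $r=2$ and $o((\log n)^{-6})$ for $r=3$, and it excludes $r\ge4$. Corollary 3 requires $o(1/\log n)$ in all these cases. Section 9 extends the convergence to random integrands.

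### 1.4 Method

Applying the Borel–Cantelli lemma directly to the deviation events cannot give these results. For Brownian motion, $r>2$ and mesh $\delta$, a single normalized increment of size $\delta^{-1/r}$ spoils the sum. This has probability roughly $\exp(-c\delta^{-2/r})$.

Such deviations, however, force a fixed path seminorm to be large, and this seminorm does not depend on the partition. We therefore apply Gaussian isoperimetry on a ball of that seminorm, where an interpolation inequality (Proposition 7) gives the correct exponent. For nested partitions, a counting argument at each scale replaces the usual backward martingale.

The use of Gaussian concentration in this problem is due to Marcus and Rosen [11]. The row-sum argument in Lemma 4 follows [13, 12]. Lemma 6(ii) is a version of the Besov regularity of Ciesielski, Kerkyacharian and Roynette [2]. The counterexamples use the bisection idea of [7], and Theorem 2(1) extends the counterexamples in [7] and [11, Theorem 2.6].

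## 2. Preliminaries

Constants $c,C$ may depend on $X,f,r$ and on fixed exponents. They never depend on partitions.

### Facts from [12]

Let $\|f\|_{[q]}$ be the supremum norm plus the $q$-variation seminorm if $\gamma<1/2$, and the supremum norm if $\gamma\ge1/2$. We use two published results.

**(F1)** The integral $Y$ exists, and $|E\,Y(I)Y(J)|\le C_{p,q}\|f\|_{[q]}^2\operatorname{Var}_p(I,J)$ [12, Theorem 5, Corollary 7, Proposition 8].

**(F2)** For every $r>0$, $EV_\kappa(Y)\to v$ as $|\kappa|\to0$ [12, Theorem 19].

A *packing* $\pi$ is a finite family of nondegenerate closed subintervals of $[0,1]$ with disjoint interiors. We define $|\pi|$ and $V_\pi$ as for partitions. Every packing extends to a partition, and $\operatorname{Var}_p$ is monotone under inclusion. So (F1) and (H2) give
$$EY(J)^2\le C\rho(|I|)^2\quad(J\subset I),\qquad \sum_{J\in\pi}|E\,Y(I)Y(J)|\le C|I|^a\quad(I\in\pi). \tag{4}$$

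In particular $EY(I)^2\le C|I|^a$. By Kolmogorov's criterion we may take $Y$ continuous, with
$$|Y(I)|\le\Xi\,|I|^{a/4} \tag{5}$$
for a random variable $\Xi$ having all moments. Everything proved for $Y$ also applies to $X$, by taking $f\equiv1$.

By (H1), for every $\varepsilon>0$,
$$\rho(u)\ge c_\varepsilon u^{\gamma+\varepsilon},\qquad\text{and in particular}\quad\rho(u)\ge cu. \tag{6}$$

### Notation

Put
$$\|y\|_{\pi,s}=\Big(\sum_{I\in\pi}|I|\,\Big|\frac{y(I)}{\rho(|I|)}\Big|^s\Big)^{1/s}.$$
This is nondecreasing in $s>0$, because $\sum_{I\in\pi}|I|\le1$. With $\bar r=\max(r,1)$ we have
$$\big|V_\pi(y+g)^{1/\bar r}-V_\pi(y)^{1/\bar r}\big|\le\|g\|_{\pi,r}^{\,r\wedge1}. \tag{7}$$

An interval has *level* $k$ if $2^{-k-1}<|I|\le2^{-k}$. We write $\pi^{(k)}$ for the set of level-$k$ intervals of $\pi$, and $\operatorname{osc}_Iy=\sup_{J\subset I}|y(J)|$.

### Isoperimetry

For $\zeta$ in the closed linear span of $X$ in $L^2$, put $\|\zeta\|=\|\zeta\|_{L^2}$ and
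$$h_\zeta(t)=E\,\zeta X(t),\qquad g_\zeta(t)=E\,\zeta Y(t)=\int_0^tf\,dh_\zeta .$$
The last equality follows from the $L^2$ convergence of the Riemann–Stieltjes sums. The pairs $(h_\zeta,g_\zeta)$ form the Cameron–Martin space of $(X,Y)$. Borell's inequality [1] gives the following.

**(Iso)** Let $A\subset C[0,1]^2$ be Borel with $P((X,Y)\in A)\ge1/2$, and let $u>0$. Outside an event of probability at most $e^{-u^2/2}$, we can write $(X,Y)=(x,y)+(h_\zeta,g_\zeta)$ with $(x,y)\in A$ and $\|\zeta\|\le u$.

**Lemma 4.** *Let $g=g_\zeta$. For every interval $I$ and every packing $\pi$,*
$$\operatorname{osc}_Ig\le C\rho(|I|)\|\zeta\|,\qquad \sum_{I\in\pi}|I|^{-a}(\operatorname{osc}_Ig)^2\le C\|\zeta\|^2. \tag{8}$$
*Consequently, for $\beta$ as in case (a) or (b),*
$$\|g\|_{\pi,2}^2\le C|\pi|^\beta\|\zeta\|^2. \tag{9}$$

*Proof.* The first bound follows from (4) and Cauchy–Schwarz.

Put $b_I=|I|^{-a}g(I)$ and $S=\sum_{I\in\pi}|I|^{-a}g(I)^2$. By (4) and $2|b_Ib_J|\le b_I^2+b_J^2$,
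$$S^2=\Big(E\,\zeta\sum_I b_IY(I)\Big)^2\le C\|\zeta\|^2\sum_I b_I^2|I|^a=C\|\zeta\|^2S .$$
Hence $S\le C\|\zeta\|^2$. Apply this to subintervals on which the oscillations are attained to get the second bound in (8).

Finally, in cases (a) and (b) we have $|I|/\rho(|I|)^2\le C|I|^{\beta-a}$, using (6) in case (a). This gives (9). ∎

**Lemma 5.**

*(i) Let $F:C[0,1]\to\mathbb R$ be continuous and $0<\theta\le1$. Suppose $|F(y+g_\zeta)-F(y)|\le\sigma\|\zeta\|^\theta$ for all $y,\zeta$. If $m$ is a median of $F(Y)$, then $\|F(Y)-m\|_{L^N}\le C_N\sigma$ for all $N\ge1$.*

*(ii) There is $c>0$ with the following property. Let $\mathcal F$ be a finite family of packings of mesh at most $\delta\le1$, and let $M=\max_{\pi\in\mathcal F}V_\pi(Y)$. If $EM\le B$, then*
$$\|M-EM\|_{L^N}\le C_{B,N}\,\delta^c\qquad\text{for all }N\ge1 .$$

*Proof.* (i) Apply (Iso) to $\{F(y)\le m\}$ and to $\{F(y)\ge m\}$. This gives $P(|F(Y)-m|>\sigma u^\theta)\le2e^{-u^2/2}$. Now integrate.

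(ii) Let $s=\max(r,2)$. For $\pi\in\mathcal F$, Lemma 4 gives
$$\|g_\zeta\|_{\pi,r}^s\le\|g_\zeta\|_{\pi,s}^s\le C\|\zeta\|^{s-2}\|g_\zeta\|_{\pi,2}^2\le C\delta^{\beta_0/2}\|\zeta\|^s .$$
By (7), part (i) applies to $F=\max_\pi V_\pi^{1/\bar r}$ with $\theta=r\wedge1$, $\sigma=C\delta^c$ and $c=\theta\beta_0/(2s)$. The median satisfies $m^{\bar r}\le2B$, so
$$|M-m^{\bar r}|\le C_B\big(|F(Y)-m|+|F(Y)-m|^{\bar r}\big).$$
Thus $\|M-m^{\bar r}\|_{L^N}\le C_{B,N}\delta^c$. Replacing $m^{\bar r}$ by $EM$ costs at most a factor $2$. ∎

## 3. Two path seminorms

Define the lower semicontinuous seminorms, possibly infinite,
$$[y]_\varepsilon=\sup_I\frac{|I|^\varepsilon\operatorname{osc}_Iy}{\rho(|I|)},\qquad \|y\|_{B_s}=\sup_{k\ge0}\Big(\sum_{Q\in\mathcal D_k}|Q|^{1-s\gamma}(\operatorname{osc}_Qy)^s\Big)^{1/s}.$$

**Lemma 6.**

*(i) For every $\varepsilon>0$, $[Y]_\varepsilon<\infty$ almost surely.*

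*(ii) In the power case, $\|Y\|_{B_s}<\infty$ almost surely for every $s\ge2$. Moreover, for all $y$, $\pi$ and $k$,*
$$\|y\|_{\pi^{(k)},s}\le C\|y\|_{B_s}. \tag{10}$$

*Proof.* (i) Fix an integer $m\ge4/a$. At most $(2^{mk}+1)^2$ intervals have both endpoints in $2^{-mk}\mathbb Z\cap[0,1]$. By the Gaussian tail bound and Borel–Cantelli, there is an almost surely finite $Z$ such that
$$|Y(J')|\le Z(k+1)\|Y(J')\|_{L^2}$$
for all $k$ and all these intervals $J'$.

Let $I$ have level $k$ and let $J\subset I$. Let $J'$ be the largest such grid interval in $J$; if there is none, read $Y(J')=0$. By (4), (5) and (6),
$$|Y(J)|\le|Y(J')|+2\Xi\,2^{-k}\le C\big(Z(k+1)+\Xi\big)\rho(|I|).$$
Since $(k+1)2^{-k\varepsilon}$ is bounded, (i) follows.

(ii) Let $F_k$ be the $k$-th seminorm in the definition of $\|\cdot\|_{B_s}$. We have $EY(J)^2\le C|J|^{2\gamma}$. Kolmogorov's criterion, applied after rescaling $Q$ to $[0,1]$, gives $E(\operatorname{osc}_QY)^s\le C|Q|^{s\gamma}$. So the medians $\mu_k$ of $F_k(Y)$ are bounded.

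By (8),
$$F_k(g_\zeta)^s\le C\|\zeta\|^{s-2}\sum_{Q\in\mathcal D_k}|Q|^{\beta_0-a}(\operatorname{osc}_Qg_\zeta)^2\le C2^{-k\beta_0}\|\zeta\|^s .$$
Lemma 5(i) gives $\sum_kE|F_k(Y)-\mu_k|<\infty$. Hence $\sup_kF_k(Y)<\infty$ almost surely.

Each interval of $\pi^{(k)}$ is covered by at most two intervals of $\mathcal D_k$. Each interval of $\mathcal D_k$ overlaps at most three intervals of $\pi^{(k)}$. This proves (10). ∎

## 4. The interpolation inequality

Fix an admissible $\beta$ and put $s=\max(r,2)$. Define a seminorm on $C[0,1]^2$ by
$$\mathcal N(x,y)=\begin{cases}[y]_\varepsilon\ \text{ with }\varepsilon=(\beta_0-\beta)/s,&\text{in case (a)},\\ \|x\|_{B_2}+\|y\|_{B_{2s}},&\text{in cases (b) and (c)}.\end{cases}$$
By Lemma 6, $\mathcal N(X,Y)<\infty$ almost surely.

**Proposition 7.** *There are $\lambda\in(0,1]$ and $C$ such that, whenever $R>0$ and $\mathcal N(h_\zeta,g_\zeta)\le R$, every packing $\pi$ satisfies*
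$$\|g_\zeta\|_{\pi,r}\le C R^{1-\lambda}\big(|\pi|^{\beta/2}\|\zeta\|\big)^\lambda .$$

*Proof.* Write $h=h_\zeta$ and $g=g_\zeta$. We may assume $\zeta\ne0$. It suffices to bound $\|g\|_{\pi,s}$.

**Case (a).** By the definition of $[g]_\varepsilon$, then (6), then (8),
$$\|g\|_{\pi,s}^s\le R^{s-2}\sum_{I\in\pi}\frac{|I|^{1-\varepsilon(s-2)}g(I)^2}{\rho(|I|)^2}\le CR^{s-2}\sum_{I\in\pi}|I|^{\beta_0-\varepsilon s-a}g(I)^2\le CR^{s-2}|\pi|^\beta\|\zeta\|^2 .$$
Take $\lambda=2/s$.

**Cases (b) and (c).** Put $\mu=\beta_0/\beta$. We first show that every packing satisfies
$$\|g\|_{\pi,2}\le CR^{1-\mu}\big(|\pi|^{\beta/2}\|\zeta\|\big)^\mu. \tag{11}$$
In case (b), this is (9).

In case (c) we have $\gamma>1/2$ and $\beta_0=2-2\gamma$. Let $h_k$ be the piecewise linear interpolation of $h$ on $\mathcal D_k$. The identity $2x^2+2y^2-(x+y)^2=(x-y)^2$ gives
$$\|h_{k+1}'\|_2^2-\|h_k'\|_2^2=e_k:=2^k\sum_{Q\in\mathcal D_k}(d_Qh)^2 .$$
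We have two bounds on $e_k$.

- From $\|h\|_{B_2}\le R$ we get $e_k\le4R^22^{k\beta_0}$.
- Apply Cauchy–Schwarz to $\sum_Q(d_Qh)^2=E\big[\zeta\sum_Q(d_Qh)\,d_QX\big]$ and use $(S_\beta)$. This gives $e_k\le C2^{k(\beta_0-\beta)}\|\zeta\|^2$.

Also $\|h_0'\|_2^2\le C\min(R^2,\|\zeta\|^2)$. Hence
$$\sup_k\|h_k'\|_2^2\le C\sum_{k\in\mathbb Z}2^{k\beta_0}\min\big(R^2,2^{-k\beta}\|\zeta\|^2\big)\le CR^{2-2\mu}\|\zeta\|^{2\mu}.$$
For the last step, split the sum at $2^{k\beta}=\|\zeta\|^2/R^2$. Both parts are convergent geometric series, because $0<\beta_0<\beta$.

Since $h_k\to h$ uniformly, $h$ is absolutely continuous and $\|h'\|_2\le CR^{1-\mu}\|\zeta\|^\mu$. From $g(I)=\int_If\,dh$ we get $g(I)^2\le\|f\|_\infty^2|I|\int_I|h'|^2$. Therefore
$$\|g\|_{\pi,2}^2\le C|\pi|^{2-2\gamma}\|h'\|_2^2 .$$
As $2-2\gamma=\beta\mu$, this proves (11).

Now put $\theta=1/(s-1)$, so that $1/s=\theta/2+(1-\theta)/(2s)$, and put $\lambda=\theta\mu$. By Hölder's inequality, (10) and (11),
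$$\|g\|_{\pi^{(k)},s}\le\|g\|_{\pi^{(k)},2}^{\theta}\,\|g\|_{\pi^{(k)},2s}^{1-\theta}\le CR^{1-\lambda}\big(2^{-k\beta/2}\|\zeta\|\big)^\lambda .$$
Only levels with $2^{-k}<2|\pi|$ occur in $\pi$. Summing over these levels completes the proof. ∎

## 5. A uniform law of large numbers over a chain

**Proposition 8.** *As $\delta\to0$,*
$$E\sup_{\kappa\in\mathcal C}|V_\kappa(Y)-v|\to0,$$
*uniformly over all chains $\mathcal C$ of mesh at most $\delta$.*

*Proof.* **Step 1: we may assume that $\rho$ is Hölder continuous.** For a sufficiently small $u_0>0$ put
$$\tilde\rho(u)=\big\|X([\tfrac12,\tfrac12+\min(u,u_0)])\big\|_{L^2}.$$
By (H1), $\tilde\rho$ is comparable to $\rho$, and $\tilde\rho(u)/\rho(u)\to1$ as $u\to0$. Replacing $\rho$ by $\tilde\rho$ preserves the hypotheses. It changes $V_\kappa(y)$ by a factor $1+o(1)$ as $\delta\to0$, uniformly in $y$ and in $|\kappa|\le\delta$. So, by (4) applied to $X$, we may assume
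$$|\rho(u)-\rho(u')|\le C|u-u'|^{a/2}. \tag{12}$$

**Step 2: a chain has few configurations at each level.** Fix an integer $m\ge4(r+3)/((r\wedge1)a)$. For a level $k$, put
$$n=2^{m(k+1)},\qquad G=\{0,1/n,\dots,(n-1)/n\}.$$
In this step, regard partition intervals as closed on the left and open on the right. For $x\in G$, let $I_\kappa(x)$ be the interval of $\kappa$ containing $x$. Define
$$\nu_\kappa(x)=\begin{cases}n+1,&|I_\kappa(x)|>2^{-k},\\ \#(G\cap I_\kappa(x)),&I_\kappa(x)\text{ has level }k,\\ 0,&|I_\kappa(x)|\le2^{-k-1}.\end{cases}$$
Each $\nu_\kappa(x)$ is nonincreasing under refinement. Divide $\mathcal C$ into classes according to the value of the integer $\sum_{x\in G}\nu_\kappa(x)$. There are at most $3n^2$ classes.

Suppose $\kappa$ and $\kappa'$ lie in the same class. One of them, say $\kappa'$, refines the other, so $\nu_\kappa=\nu_{\kappa'}$ on $G$. Every level-$k$ interval contains a point of $G$. Hence $I_\kappa(x)\mapsto I_{\kappa'}(x)$ defines a bijection $I\mapsto I'$ from $\kappa^{(k)}$ onto $\kappa'^{(k)}$, with $I'\subset I$ and $I'\cap G=I\cap G$. Corresponding endpoints differ by at most $1/n$.

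**Step 3: sums in the same class are close.** Put $w(u)=u/\rho(u)^r$. For a matched pair $I,I'$, (6) and (12) give
$$w(|I|)\le C2^{kr},\qquad |w(|I|)-w(|I'|)|\le C2^{k(r+1)}n^{-a/2}.$$
By (5), $|Y(I')|\le\Xi$ and
$$\big||Y(I)|^r-|Y(I')|^r\big|\le C\,\Xi^r n^{-(r\wedge1)a/4}.$$
There are at most $2^{k+1}$ pairs. By the choice of $m$,
$$|V_{\kappa^{(k)}}(Y)-V_{\kappa'^{(k)}}(Y)|\le C\,\Xi^r2^{k(r+2)}n^{-(r\wedge1)a/4}\le C\,\Xi^r2^{-k}. \tag{13}$$

**Step 4: summation over levels.** Choose one representative from each class. By (4), $EV_\pi(Y)\le C$ for all packings $\pi$. So Lemma 5(ii) applies to the level-$k$ part of each representative. Bound the maximum over representatives by their $\ell^N$ norm and use (13). This gives
$$E\sup_{\kappa\in\mathcal C}\big|V_{\kappa^{(k)}}(Y)-EV_{\kappa^{(k)}}(Y)\big|\le C2^{-k}+C_N(3n^2)^{1/N}2^{-ck}.$$
The exponent $c$ does not depend on $N$. For a large fixed $N$, the right side is therefore at most $C2^{-c'k}$ with $c'>0$. Summing over the levels with $2^{-k}<2\delta$ yields
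$$E\sup_{\kappa\in\mathcal C}|V_\kappa(Y)-EV_\kappa(Y)|\le C\delta^{c'}.$$
Now apply (F2). ∎

## 6. Proof of Theorem 1

Fix $\eta>0$, and fix $R$ so large that $P(\mathcal N(X,Y)\le R)\ge3/4$. For a chain $\mathcal C$ of mesh at most $\delta$, put
$$\Delta_{\mathcal C}(y)=\sup_{\kappa\in\mathcal C}\big|V_\kappa(y)^{1/\bar r}-v^{1/\bar r}\big|,\qquad A=\{(x,y):\mathcal N(x,y)\le R,\ \Delta_{\mathcal C}(y)\le\eta\}.$$
By Proposition 8, $P((X,Y)\in A)\ge1/2$ whenever $\delta\le\delta_0(\eta)$.

Apply (Iso) with $u=b\delta^{-\beta/2}$, where $b>0$ is chosen below. Outside an event of probability at most $\exp(-b^2\delta^{-\beta}/2)$,
$$(X,Y)=(x,y)+(h_\zeta,g_\zeta),\qquad (x,y)\in A,\quad \|\zeta\|\le b\delta^{-\beta/2}.$$
If also $\mathcal N(X,Y)\le R$, then $\mathcal N(h_\zeta,g_\zeta)\le2R$. Proposition 7 then gives
$$\sup_{\kappa\in\mathcal C}\|g_\zeta\|_{\kappa,r}\le C(2R)^{1-\lambda}b^\lambda .$$
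Choose $b=b(R,\eta)$ so that the right side is at most $\eta^{1/(r\wedge1)}$. Then (7) gives $\Delta_{\mathcal C}(Y)\le2\eta$. We have proved
$$P\big(\mathcal N(X,Y)\le R,\ \Delta_{\mathcal C}(Y)>2\eta\big)\le\exp\big(-\tfrac12b^2\delta^{-\beta}\big)\qquad(\delta\le\delta_0). \tag{14}$$

If $\delta_n^\beta\log n\to0$, the bounds (14) for the chains $\mathcal C_n$ are summable. Apply Borel–Cantelli, and then let $\eta\to0$ and $R\to\infty$ along sequences. This gives
$$\sup_{\kappa\in\mathcal C_n}|V_\kappa(Y)-v|\to0\quad\text{almost surely}. \tag{15}$$

It remains to obtain uniformity in $t$. For rational $t$, the function $f1_{[0,t]}$ satisfies (H3), and its integral process is $Y(\cdot\wedge t)$. So (15) holds for this process, with limit $v(t)$. The sums $V_\kappa(Y(\cdot\wedge t))$ and $V_\kappa(Y;t)$ differ in at most one term. That term is at most $[Y]_{1/(2r)}^r|\kappa|^{1/2}$, which tends to zero by Lemma 6(i).

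Thus, almost surely, $\sup_{\kappa\in\mathcal C_n}|V_\kappa(Y;t)-v(t)|\to0$ for all rational $t$. Each $V_\kappa(Y;\cdot)$ is nondecreasing and $v(\cdot)$ is continuous, so (3) follows.

For part 2, take $\mathcal C_n=\{\kappa_n\}$. For part 1, take $\beta=\beta_0/2$ and $\mathcal C_n=\{\kappa_j:|\kappa_j|\le1/n\}$. Each of these chains contains $\kappa_j$ for all large $j$. ∎

## 7. Processes satisfying $(S_\beta)$

Let $1/2<\gamma<1$ and $T_w(t)=(w-|t|)_+$. For a suitable constant $c_\gamma>0$,
$$U_0(t):=\gamma(2\gamma-1)|t|^{2\gamma-2}=c_\gamma\int_0^\infty w^{2\gamma-4}T_w(t)\,dw .$$
Fractional Brownian motion $B$ of index $\gamma$ satisfies $E\,B(I)B(J)=\int_I\int_JU_0(s-t)\,ds\,dt$.

We modify this kernel so that the noise at each small scale repeats periodically. Fix $\beta\in(2-2\gamma,1)$. For $0<w\le1$, let $\tau(w)$ be the integer power of $2$ in $[2w^{1-\beta},4w^{1-\beta})$. Note that $\tau(w)\ge2w$. Put
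$$\Lambda_w(t)=\begin{cases}\sum_{j\in\mathbb Z}T_w(t-j\tau(w)),&w\le1,\\ T_w(t),&w>1,\end{cases}\qquad U=c_\gamma\int_0^\infty w^{2\gamma-4}\Lambda_w\,dw .$$
Then $0\le\Lambda_w\le w$. Each $\Lambda_w$ is positive semidefinite. Indeed, it is the covariance of the integral of white noise over $[t,t+w]$, on a circle of length $\tau(w)$ or on the line.

**Lemma 9.** *Fractional Brownian motion of index $\gamma>1/2$ satisfies $(S_1)$. The formula*
$$E\,X(I)X(J)=\int_I\int_JU(s-t)\,ds\,dt \tag{16}$$
*defines a Gaussian process with stationary increments that satisfies (H1), (H2) and $(S_\beta)$ with $\rho(u)=u^\gamma$.*

*Proof.* For $w\le1$ and $j\ne0$, the support of $T_w(\cdot-j\tau(w))$ is at distance at least $|j|w^{1-\beta}$ from $0$. So at most $2uw^{\beta-1}$ of these supports meet $[-u,u]$. Since $\int T_w=w^2$ and $\beta>2-2\gamma$,
$$0\le\int_{-u}^u(U-U_0)\le2c_\gamma u\int_0^1w^{2\gamma-3+\beta}\,dw=Cu .$$
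Thus $U$ is locally integrable, (16) defines a covariance, and
$$EX(I)^2=|I|^{2\gamma}+O(|I|^2). \tag{17}$$
This gives (H1). Since $U\ge0$, we have $\operatorname{Var}_1(I,J)=\int_I\int_JU$. The row sums in (H2) are therefore at most $|I|\int_{-1}^1U$. Together with (17), this gives (H2).

For $(S_\beta)$, let $\ell=2^{-k}$ and $\psi=\sum_{Q\in\mathcal D_k}b_Q(1_{Q^-}-1_{Q^+})$. Then $\|\psi\|_2^2=\ell\sum b_Q^2$. The primitive of $\psi$ vanishes at the grid points and outside $[0,1]$, and has $L^2$ norm at most $\ell\|\psi\|_2/2$. Combining this with Young's convolution inequality gives
$$\|1_{[0,w]}*\psi\|_2\le\min(w,\ell)\|\psi\|_2 .$$
Since $T_w=1_{[0,w]}*1_{[-w,0]}$, Cauchy–Schwarz gives, for every $z\in\mathbb R$,
$$\Big|\iint\psi(s)\psi(t)T_w(s-t-z)\,ds\,dt\Big|\le\min(w,\ell)^2\|\psi\|_2^2 .$$
At most $2w^{\beta-1}$ translates with $j\ne0$ meet $[-1,1]$. Hence
$$E\Big(\sum_Q b_Qd_QX\Big)^2\le C\|\psi\|_2^2\int_0^\infty w^{2\gamma-4}(1+w^{\beta-1})\min(w,\ell)^2\,dw\le C\big(\ell^{2\gamma}+\ell^{2\gamma-1+\beta}\big)\sum_Q b_Q^2 .$$
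This proves $(S_\beta)$. For fBm only the term $j=0$ is present, so the bound is $C\ell^{2\gamma}\sum b_Q^2$. This is $(S_1)$. ∎

**Proof of Corollary 3.** By [12, Propositions 15, 17 and 18], the three processes satisfy (H1) and (H2) in the power case, with $\gamma=H$, $H$ and $HK$ respectively. Necessity is Theorem 2(1), proved in the next section. For sufficiency we show that $\beta=1$ is admissible.

If $\gamma\le1/2$, this is case (b). If $\gamma>1/2$, we check $(S_1)$.

- For fBm, use Lemma 9.
- Sub-fractional Brownian motion has the law of $(B(t)+B(-t))/\sqrt2$, where $B$ is a two-sided fBm, as one sees by comparing covariances. Use the triangle inequality in $L^2$.
- By Lei and Nualart [9], adding a suitable independent centered Gaussian process to bifractional Brownian motion gives a constant multiple of fBm of index $HK$. So the variance in $(S_1)$ is at most a constant times the corresponding variance for that fBm. ∎

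## 8. Proof of Theorem 2

We are in the power case. For $\mathcal S\subset\mathcal D_k$, let $\kappa_{\mathcal S}$ be obtained from $\mathcal D_k$ by bisecting the intervals in $\mathcal S$. Put $\xi_I=Y(I)/\rho(|I|)$ and
$$D_Q=\phi(\xi_{Q^-},\xi_{Q^+}),\qquad \phi(x,y)=\tfrac12\big(|x|^r+|y|^r\big)-2^{-\gamma r}|x+y|^r .$$
Then
$$V_{\kappa_{\mathcal S}}(Y)=V_{\mathcal D_k}(Y)+2^{-k}\sum_{Q\in\mathcal S}D_Q. \tag{18}$$

Let $\Sigma$ be the $2\times2$ matrix with diagonal entries $1$ and off-diagonal entries $2^{2\gamma-1}-1$. It is positive definite, and $\phi(1,-1)=1$. So for every $f_0\ne0$, a centered Gaussian vector $Z$ with covariance $f_0^2\Sigma$ satisfies
$$E\,\phi(Z)_+>0. \tag{19}$$
This expectation depends continuously on the covariance matrix.

**Lemma 10.** *Let $0<\beta\le1$. Suppose that for every $b>0$ there are, for all large $k$, families $\mathcal F_k$ of partitions $\kappa_{\mathcal S}$ with $\mathcal S\subset\mathcal D_k$ such that*
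$$\log\#\mathcal F_k\le b2^{k\beta},\qquad \liminf_{k\to\infty}E\max_{\kappa\in\mathcal F_k}V_\kappa(Y)>v .$$
*Then every positive nonincreasing sequence with $\delta_n^\beta\log n\not\to0$ is bad.*

*Proof.* Choose $\alpha>0$ and integers $n_j$, with $n_1\ge4$ and $n_j\ge2n_{j-1}$, such that $\delta_{n_j}^\beta\log n_j\ge\alpha$. Take the families for $b=\alpha/4$, and let $M_k=\max_{\kappa\in\mathcal F_k}V_\kappa(Y)$.

We have $EM_k\le EV_{\mathcal D_k}(Y)+EV_{\mathcal D_{k+1}}(Y)\le C$. Lemma 5(ii) gives $\sum_kE|M_k-EM_k|<\infty$. Hence $\liminf_kM_k>v$ almost surely.

Let $k_j$ be the least integer with $2^{-k_j\beta}\le\alpha/\log n_j$. Taking $n_1$ large ensures that all $\mathcal F_{k_j}$ are defined. Then $2^{-k_j}\le\delta_{n_j}$ and $2^{k_j\beta}\le2\log n_j/\alpha$. With $n_0=0$, it follows that
$$\#\mathcal F_{k_j}\le\sqrt{n_j}\le n_j-n_{j-1}.$$
List all members of $\mathcal F_{k_j}$, with repetitions if needed, as $\kappa_n$ for $n_{j-1}<n\le n_j$. Then $|\kappa_n|\le\delta_n$ and $|\kappa_n|\to0$. Finally, $\limsup_nV_{\kappa_n}(Y)\ge\liminf_kM_k>v$ almost surely. ∎

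**Proof of part 1.** A regulated function has only countably many discontinuities. So there is a continuity point $t_0\in(0,1)$ of $f$ with $f_0=f(t_0)\ne0$. Let $J$ be a dyadic interval containing $t_0$, and put $f_J=(f-f_0)1_J$.

As $|J|\to0$ we have $\|f_J\|_\infty\to0$. If $\gamma<1/2$, the $q$-variation of $f_J$ stays bounded. Its $q'$-variation therefore tends to zero for any $q<q'<1/(1-2\gamma)$. By (F1) applied to $f_J$, and (H2),
$$\sup_{I\subset J}\frac{\|Y(I)-f_0X(I)\|_{L^2}}{\rho(|I|)}\to0\qquad\text{as }|J|\to0 .$$
By (H1) and polarization, the covariance of $(\xi_{Q^-},\xi_{Q^+})$ then tends to $f_0^2\Sigma$, uniformly over dyadic $Q\subset J$. By (19), for small $J$ we have $E(D_Q)_+\ge c_0>0$ for all such $Q$.

Given $b>0$, fix such a $J$ with $|J|\le b$. Let $\mathcal F_k$ consist of all $\kappa_{\mathcal S}$ for which the intervals of $\mathcal S$ lie in $J$. Then $\log\#\mathcal F_k\le b2^k$. For large $k$, (18) gives
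$$E\max_{\kappa\in\mathcal F_k}V_\kappa(Y)=EV_{\mathcal D_k}(Y)+2^{-k}\sum_{Q\in\mathcal D_k,\ Q\subset J}E(D_Q)_+\ge EV_{\mathcal D_k}(Y)+c_0|J| .$$
Apply (F2) and Lemma 10 with $\beta=1$. ∎

**Proof of part 2.** Let $Y=X$ be the process (16). By (17) and (19), $E(D_Q)_+\ge c_0>0$ for all $Q\in\mathcal D_k$ and all large $k$.

Put $\ell=2^{-k}$. Let $L\ge1$ be a constant to be fixed below, and put $\tau=\tau(L\ell)$. We take $k$ so large that $L\ell\le1$ and $\ell\le\tau\le1$.

Split the integral defining $U$ at $w=L\ell$. In law, this writes $X=X_1+X_2$ with independent summands, where $X_1$ corresponds to $w\le L\ell$. For these $w$, the period $\tau(w)$ divides $\tau$. So the kernel of $X_1$ is $\tau$-periodic, and $X_1(I+j\tau)=X_1(I)$ almost surely. The kernel of $X_2$ is bounded by
$$c_\gamma\int_{L\ell}^\infty w^{2\gamma-3}\,dw=C(L\ell)^{2\gamma-2}.$$
Consequently, if $|I|=\ell/2$ and both $I$ and $I+j\tau$ lie in $[0,1]$, then
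$$\|\xi_{I+j\tau}-\xi_I\|_{L^2}\le CL^{\gamma-1}.$$
The variables $\xi_I$ are Gaussian with bounded variances. It follows that
$$E|D_{Q+j\tau}-D_Q|\le CL^{-(1-\gamma)(r\wedge1)} .$$
Fix $L$ so that the right side is at most $c_0/2$. For $Q\subset[0,\tau]$, the average
$$\bar D_Q=\tau\sum_{0\le j<1/\tau}D_{Q+j\tau}$$
then satisfies $E(\bar D_Q)_+\ge c_0/2$.

Given $b>0$, choose a negative integer power $\theta$ of $2$ with $4\theta L^{1-\beta}\le b$. For large $k$, $\theta\tau/\ell$ is a positive integer. Take any set of intervals of $\mathcal D_k$ inside $[0,\theta\tau]$, and let $\mathcal S$ consist of their translates by $j\tau$ for $0\le j<1/\tau$. Let $\mathcal F_k$ be the family of all partitions $\kappa_{\mathcal S}$ obtained in this way. Then
$$\log\#\mathcal F_k\le\theta\tau/\ell\le4\theta L^{1-\beta}\ell^{-\beta}\le b2^{k\beta}.$$
By (18),
$$E\max_{\kappa\in\mathcal F_k}V_\kappa(X)=EV_{\mathcal D_k}(X)+\frac\ell\tau\sum_{Q\in\mathcal D_k,\ Q\subset[0,\theta\tau]}E(\bar D_Q)_+\ge EV_{\mathcal D_k}(X)+\frac{\theta c_0}2 .$$
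Apply (F2) and Lemma 10. ∎

## 9. Random integrands

Corcuera, Nualart and Woerner [4] proved convergence in probability, on uniform grids, for pathwise integrals with respect to fBm. Theorem 1 gives almost sure convergence on general partitions, with a null set that does not depend on the integrand.

**Corollary 11.** *Assume (H1) and (H2) in the power case. Let $r>0$, and let $(\kappa_n)$ be as in part 1 or part 2 of Theorem 1. Almost surely, the following holds for every function $u$ of bounded $q$-variation with $1\le q<1/(1-\gamma)$. The pathwise integral $Z(t)=\int_0^tu\,dX$ satisfies*
$$V_{\kappa_n}(Z;t)\to m_r\int_0^t|u|^r\qquad\text{uniformly in }t\in[0,1].$$

*Proof.* Fix a path that is Hölder continuous of every order below $\gamma$ and satisfies (2) with $f\equiv1$. Constants may now depend on this path and on $u$.

Let $t_I$ be the right endpoint of $I$. By (2), the measures
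$$\sum_{I\in\kappa_n}|I|\,\Big|\frac{X(I)}{\rho(|I|)}\Big|^r\delta_{t_I}$$
converge weakly to $m_r\,dt$. The function $|u|^r1_{[0,t]}$ is bounded and has countably many discontinuities. So the asserted limit holds for each $t$ when $Z(I)$ is replaced by $u(t_I)X(I)$.

Let $\omega(I)$ be the $q$-th power of the $q$-variation seminorm of $u$ on $I$. It is superadditive. Put $b=\min(r/q,1/2)$. Choose $0<\varepsilon<b/r$ with $\gamma-\varepsilon+1/q>1$. Young's inequality [15] gives
$$|Z(I)-u(t_I)X(I)|\le C\omega(I)^{1/q}|I|^{\gamma-\varepsilon}.$$
Hence, by Hölder's inequality,
$$\sum_{I\in\kappa_n}|I|^{1-r\gamma}|Z(I)-u(t_I)X(I)|^r\le C|\kappa_n|^{b-r\varepsilon}\sum_{I\in\kappa_n}|I|^{1-b}\omega(I)^b\le C|\kappa_n|^{b-r\varepsilon}\to0 .$$
The triangle inequality, as in (7), gives the limit for each $t$. Monotonicity in $t$ makes the convergence uniform. ∎
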